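\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[utf8]{inputenc}\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}

\newcommand{\IC}{\mathbb C}\newcommand{\IK}{\mathbb K}\newcommand{\IB}{\mathbb B}
\newcommand{\CF}{\mathcal F}\newcommand{\CH}{\mathcal H}\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}\newcommand{\CO}{\mathcal O}\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}\newcommand{\Fc}{\mathfrak c}\newcommand{\Fs}{\mathfrak s}
\newcommand{\Iu}{\mathsf u}\newcommand{\Iv}{\mathsf v}
\newcommand{\eps}{\varepsilon}\renewcommand{\phi}{\varphi}
\newcommand{\id}{\operatorname{id}}\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\cstar}{\ensuremath{\mathrm C^*}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
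\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}

\title[The dynamical Kirchberg--Phillips theorem via projections]{The dynamical Kirchberg--Phillips theorem via comparison of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabe and Szabó classified the amenable, isometrically shift-absorbing actions of a second-countable locally compact group on Kirchberg algebras by equivariant $KK$-theory.
We give a short proof of their theorem in its stable, strongly stable and unital forms.
An embedding is viewed as a projection in an asymptotic commutant.
The universal property of $KK^G$ determines its $K_0$-class, and existence and uniqueness of embeddings then follow from Cuntz's comparison of properly infinite projections.
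The proof uses no absorbing representations, no stable uniqueness theorem and no $\CO_2$-embedding theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Kirchberg--Phillips theorem \cite{Kirchberg, Phillips} says that $KK$-equivalent stable Kirchberg algebras are isomorphic.
Gabe and Szabó \cite{GS} extended it to actions of arbitrary second-countable locally compact groups.
The purpose of this article is to give a simpler proof of their result, which reads as follows.
The terminology is recalled in the first section.

\begin{theoremi}[Gabe--Szabó {\cite[Theorem 6.2]{GS}}] \label{thm:A}
Let $G$ be a second-countable locally compact group.
Suppose that $\alpha:G\curvearrowright A$ and $\beta:G\curvearrowright B$ are amenable, isometrically shift-absorbing actions on Kirchberg algebras, and that $x\in KK^G(A,B)$ is invertible.
\begin{enumerate}
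\item If $A$ and $B$ are stable, then $x$ is the class of a cocycle conjugacy.
\item If $\alpha$ and $\beta$ are strongly stable, then $x$ is the class of a very strong cocycle conjugacy.
\item If $A$ and $B$ are unital and $[1_A]_0\otimes x=[1_B]_0$, then $x$ is the class of a cocycle conjugacy.
It is the class of a very strong one if and only if $KK^G(\iota_A)\otimes x=KK^G(\iota_B)$, where $\iota_A,\iota_B$ are the unital inclusions of $\IC$.
\end{enumerate}
\end{theoremi}

In particular, two such actions on stable Kirchberg algebras are cocycle conjugate exactly when they are $KK^G$-equivalent.

The proof in \cite{GS} is modelled on Gabe's treatment \cite{Gabe24} of the classical theorem, and it has three large components.
The first is a theory of absorbing cocycle representations.
The second is the equivariant stable uniqueness theorem, to which the separate article \cite{GSsu} is devoted.
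The third is a dynamical $\CO_2$-embedding theorem, which needs a uniqueness theorem of its own.
These are combined with the help of equivariant $\CO_\infty$-absorption and a special unitary path over $\CO_2\otimes\CK$.
Szabó \cite{Szabo26} has since removed the stabilizing summand from the stable uniqueness theorem, again within the theory of absorbing representations.
Recent extensions of the classification \cite{Gardella, Kamikawa} build on the same results.

None of these components is used here.
To an equivariant $A$-$B$-correspondence $E$ we attach a \cstar-algebra $Q(E)$.
It consists of the paths of compact operators on $E$ that asymptotically commute with $A$ and $G$, modulo those that asymptotically annihilate $A$.
A cocycle embedding of $A$ into $B$ gives such a correspondence, and the unit of $Q(E)$ is a projection that remembers the embedding.
The proof rests on two observations.

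First, the limit of the groups $K_0(Q(E))$ over all $E$ is a split exact, Morita invariant functor of $B$, for elementary reasons.
It therefore receives a natural map from $KK^G(A,B)$, and Bott periodicity shows that this map is injective.

Second, under the assumptions of Theorem \ref{thm:A}, every sufficiently large positive element of $Q(E)$ dominates all others (Lemma \ref{lem:key}).
Applied to an approximate unit, this produces a large projection, which takes over the role of the $\CO_2$-embedding.
Applied to large projections, it shows that they are full and properly infinite, and hence classified by $K_0$.
Translating back to morphisms gives the next result, and Elliott intertwining then yields the classification.

\begin{theoremi} \label{thm:B}
Let $\alpha:G\curvearrowright A$ be an amenable action on a non-zero separable nuclear \cstar-algebra.
Let $\beta:G\curvearrowright B$ be a strongly stable, isometrically shift-absorbing action on a Kirchberg algebra.
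Then every element of $KK^G(A,B)$ is the class of a very strong cocycle embedding, which is unique up to proper asymptotic unitary equivalence.
\end{theoremi}

Many of the ingredients have precedents.
The algebra $Q(E)$ is an equivariant variant of the localization algebras of Yu \cite{Yu} and Dadarlat--Willett--Wu \cite{DWW}, with the annihilator divided out as in Kirchberg's central sequence algebras.
In \cite{DWW} the $K$-theory of localization algebras of absorbing representations is identified with $KK$-theory.
Classifying maps by showing that they form a functor with the formal properties of $KK$ is the strategy of Phillips \cite{Phillips}.
Lemma \ref{lem:straighten} is a dynamical form of \cite[Proposition 1.3.7]{Phillips}, an observation that Phillips attributes to Kirchberg.
The passage from scaling elements to projections is due to Blackadar--Cuntz \cite{BC}.
The averaging formula \eqref{eq:average} and the use of Fell absorption in Lemma \ref{lem:W} are ideas of Gabe--Szabó; see \cite[Proposition 3.8, Lemmas 3.16 and 4.2]{GS}.
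The contribution of this article is to apply Cuntz's comparison theory inside $Q(E)$, so that a single comparison lemma replaces the three components above.

No result of \cite{GS, GSsu, Szabo26} is assumed, and neither is the classical Kirchberg--Phillips theorem.
Besides standard \cstar-algebra theory, we rely on three general theorems stated at the end of the first section.
They are the universal property of $KK^G$, including Higson's automatic homotopy invariance, Cuntz's description of $K_0$, and Elliott intertwining.
We do not reprove the auxiliary results of \cite{GS} about exact domains, which Theorem \ref{thm:A} does not require.

After the preliminaries, the second section treats the algebras $Q(E)$ for arbitrary actions.
The dynamical hypotheses enter in the third section, which contains the comparison lemma.
Theorem \ref{thm:B} is proved in the fourth section and Theorem \ref{thm:A} in the fifth.

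\section{Preliminaries}

\begin{nota}
We fix a second-countable locally compact group $G$ with a left Haar measure.
A \emph{$G$-algebra} is a separable \cstar-algebra with a point-norm continuous $G$-action.
The actions on $A$ and $B$ are always called $\alpha$ and $\beta$.
We write $B^\dagger$ for the unitization, and $\CU(1+B)$ for its unitaries with scalar part $1$.
The action $\beta$ is \emph{strongly stable} if it is conjugate to $\beta\otimes\id_\CK$.
A \emph{Kirchberg algebra} is a separable, nuclear, simple, purely infinite \cstar-algebra.

Hilbert modules over $G$-algebras are separable and carry a compatible continuous $G$-action.
The group acts on the adjointable operators $\IB(E,E')$ and on the compact operators $\IK(E,E')$ by $g(T)=gTg^{-1}$.
If $H$ is a Hilbert space, then an operator $T$ on $E$ acts on $H\otimes E$ as $1\otimes T$.
The space $\ell^2$ has the trivial action, $L^2(G)$ has the left regular representation, and $\CH=L^2(G)\otimes\ell^2$.
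Equivariantly we have $\ell^2\otimes\CH\cong\CH$, and $\CH\otimes\CH\cong\CH$ by Fell's absorption principle.
\end{nota}

\begin{nota}
A \emph{path} in a Banach space $X$ is a bounded norm-continuous map $[0,\infty)\to X$.
We write $X_\Fc$ for the space of paths modulo those tending to $0$, and use the same letter for a path and its class.
If $G$ acts on $X$, then a path $T$, or its class, is called \emph{invariant} if $\max_{g\in K}\|g(T_t)-T_t\|\to0$ for all compact $K\subseteq G$.
A \emph{reparametrization} is a continuous map $r:[0,\infty)\to[0,\infty)$ with $r(t)\to\infty$.
We put $r^*T=T\circ r$.
\end{nota}

\begin{rem}[Speeding up]
Let $c_n(s,t)\geq0$ be countably many functions that tend to $0$ as $s\to\infty$, locally uniformly in $t$.
Then there is a reparametrization $r$ with $c_n(r(t),t)\to0$ for all $n$.
Indeed, choose $s_m\geq m$ such that $c_n(s,t)\leq1/m$ for $n\leq m$, $t\leq m+1$ and $s\geq s_m$, and take $r\geq s_m$ on $[m,m+1]$.
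By separability, this also handles conditions indexed by the elements of a $G$-algebra and the compact subsets of $G$.
\end{rem}

The next statement is \cite[Lemma 1.4]{Kasparov}, followed by linear interpolation.

\begin{lemma} \label{lem:Kasparov}
Let $I$ be a $G$-algebra and $S\subseteq\CM(I)$ a separable set.
There is an invariant path of positive contractions $e_t\in I$ that is an approximate unit and satisfies $[e_t,s]\to0$ for all $s\in S$.
\end{lemma}

\begin{defi}[see \cite{Szabo21}]
A \emph{cocycle morphism} $(\phi,\Iu):A\to B$ consists of a $*$-homomorphism $\phi$ and a strictly continuous map $\Iu:G\to\CU(\CM(B))$ such that
\[
\Iu_{gh}=\Iu_g\beta_g(\Iu_h),\qquad \ad(\Iu_g)\circ\beta_g\circ\phi=\phi\circ\alpha_g.
\]
It is a \emph{cocycle embedding} if $\phi$ is injective, and a \emph{cocycle conjugacy} if $\phi$ is bijective.
It is \emph{proper} if $\Iu$ is a norm-continuous map into $\CU(1+B)$.
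We call it \emph{very strong} if $\Iu$ is an \emph{asymptotic coboundary}.
This means that $\Iu_g=\lim_t w_t\beta_g(w_t)^*$ locally uniformly for some path $w$ in $\CU(1+B)$, which we call a \emph{witness}.

Proper cocycle morphisms $(\phi,\Iu),(\psi,\Iv):A\to B$ are \emph{properly asymptotically unitarily equivalent}, written $(\phi,\Iu)\approx(\psi,\Iv)$, if there is a path $z$ in $\CU(1+B)$ with $z_t\phi(a)z_t^*\to\psi(a)$ for all $a\in A$ and $z_t\Iu_g\beta_g(z_t)^*\to\Iv_g$ locally uniformly.
\end{defi}

\begin{rem} \label{rem:very-strong}
In the last situation, a witness $w$ for $\Iu$ gives the witness $zw$ for $\Iv$.
Proper cocycle morphisms are composed by $(\psi,\Iv)\circ(\phi,\Iu)=(\psi\circ\phi,\psi^\dagger(\Iu)\Iv)$.
If $w$ and $w'$ are witnesses for $\Iu$ and $\Iv$, then $\psi^\dagger(w)w'$ is one for $\psi^\dagger(\Iu)\Iv$.
So very strong cocycle morphisms are closed under $\approx$ and under composition.
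\end{rem}

\begin{defi}
Let $A$ and $D$ be $G$-algebras.
A \emph{correspondence} from $A$ to $D$ is a Hilbert $D$-module $E$ with a non-degenerate equivariant $*$-homomorphism $A\to\IB(E)$, which we suppress from the notation.
It is \emph{proper} if $A$ acts by compact operators.
In that case the Kasparov module $(E,0)$ defines $[E]\in KK^G(A,D)$.
For composable proper correspondences one has $[E]\otimes[E']=[E\otimes_DE']$.

For a $\beta$-cocycle $\Iu$, let $B^\Iu$ be the Hilbert module $B$ with the action $g\cdot b=\Iu_g\beta_g(b)$.
Every compatible action on this module has this form.
A cocycle morphism $(\phi,\Iu):A\to B$ gives the proper correspondence $E_{\phi,\Iu}=\overline{\phi(A)B^\Iu}$, and we set $KK^G(\phi,\Iu)=[E_{\phi,\Iu}]$.\footnote{The definition in \cite{GS} uses the Kasparov module $(B^\Iu,0)$. As noted there, the module $\{f\in C([0,1],B^\Iu)\mid f(0)\in E_{\phi,\Iu}\}$ is a homotopy between the two.}
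\end{defi}

Composition of proper cocycle morphisms corresponds to the tensor product of correspondences via $b\otimes c\mapsto\psi(b)c$, and hence to the Kasparov product.
A path $z$ implementing $\approx$ gives a homotopy over $[0,\infty]$, so $\approx$ preserves $KK^G$-classes.

\begin{defi}[see \cite{OS, GS}]
The action $\alpha$ is \emph{amenable} if for all finite $\CF\subset A$, compact $K\subseteq G$ and $\eps>0$ there is $\zeta\in C_c(G,A)$ such that, for $a\in\CF$ and $g\in K$,
\begin{equation} \label{eq:amenable}
\|\zeta\|_2\leq1,\quad \|\langle\zeta\mid\zeta\rangle a-a\|\leq\eps,\quad \|a\zeta-\zeta a\|_2\leq\eps,\quad \|\bar\alpha_g(\zeta)-\zeta\|_2\leq\eps.
\end{equation}
Here $\langle\zeta\mid\zeta\rangle=\int\zeta(s)^*\zeta(s)\,ds$, $\|\zeta\|_2^2=\|\langle\zeta\mid\zeta\rangle\|$ and $\bar\alpha_g(\zeta)(s)=\alpha_g(\zeta(g^{-1}s))$.\footnote{In \cite{GS} only $(\bar\alpha_g(\zeta)-\zeta)a$ is required to be small. Replacing $\zeta$ by $\zeta e_t$, with $e_t\in A$ chosen beforehand from Lemma \ref{lem:Kasparov}, shows that the two definitions agree.}

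Consider the bounded sequences $(b_n)$ in $B$ for which $g\mapsto(\beta_g(b_n))_n$ is norm-continuous and $[b_n,b]\to0$ for all $b\in B$.
Dividing out those that converge strictly to $0$ gives a unital \cstar-algebra $F_{\infty,\beta}(B)$ with a $G$-action.
The action $\beta$ is \emph{isometrically shift-absorbing} if there is an equivariant linear map $\Fs:L^2(G)\to F_{\infty,\beta}(B)$ with $\Fs(f)^*\Fs(f')=\langle f\mid f'\rangle1$.
\end{defi}

Both properties pass to the tensor product with $\id_\CK$, as one sees by tensoring with finite rank projections that increase to $1$.
In Proposition \ref{prop:coboundary} we also use that amenability is preserved by equivariant Morita equivalence; see \cite[Proposition 3.20]{BEW} and \cite[Theorem 3.2]{OS}.

We now state the three theorems announced in the introduction.

\begin{theorem}[Higson, Thomsen] \label{thm:universal}
Let $L$ be a functor from $G$-algebras and equivariant $*$-homomorphisms to abelian groups.
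Suppose that $L$ takes equivariantly split extensions to short exact sequences, and inclusions of invariant full corners to isomorphisms.
Then for every $G$-algebra $A$ and $d\in L(A)$ there is a unique natural transformation $KK^G(A,-)\to L$ sending $1_A$ to $d$.
\end{theorem}

For homotopy invariant $L$, this is the universal property of $KK^G$ from \cite{Thomsen}; see also \cite[Theorem 6.6]{Meyer}.
Homotopy invariance is automatic by Higson's theorem on stable split exact functors \cite[Theorem 3.2.2]{Higson}, applied to $C\mapsto L(D\otimes C)$ on separable \cstar-algebras with the trivial action.

\begin{theorem}[Cuntz \cite{Cuntz}; see {\cite[Proposition 4.1.4]{Rordam}}] \label{thm:Cuntz}
Let $Q$ be a \cstar-algebra that contains a full properly infinite projection.
Then every element of $K_0(Q)$ is the class of such a projection in $Q$, and two such projections with the same class are Murray--von Neumann equivalent.
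\end{theorem}

\begin{theorem}[Elliott intertwining, {\cite[Corollary 4.6]{Szabo21}}] \label{thm:intertwining}
Let $(\phi,\Iu):A\to B$ and $(\psi,\Iv):B\to A$ be proper cocycle morphisms between $G$-algebras.
If both compositions are $\approx$-equivalent to the identity, then $(\phi,\Iu)$ is $\approx$-equivalent to a proper cocycle conjugacy.
\end{theorem}

\section{Asymptotic commutants and $KK^G$}

In this section $A$ and $D$ are arbitrary $G$-algebras.

\begin{defi}
For a correspondence $E$ from $A$ to $D$, let $P(E)$ be the \cstar-algebra of invariant elements of $\IK(E)_\Fc$ that commute with $A$.
It contains the ideal $N(E)=\{T\in P(E)\mid TA=0\}$, and we put
\[
Q(E)=P(E)/N(E).
\]
Then $Q(E)$ is a corner of $Q(E\oplus E')$, and $Q(E^n)=M_n(Q(E))$.
For projections $p\in Q(E)$ and $p'\in Q(E')$, we write $p\sim p'$ if they are Murray--von Neumann equivalent in $Q(E\oplus E')$.

Write $E\leq E'$ if $E$ is isomorphic to a direct summand of $E'$.
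This makes the isomorphism classes of correspondences a directed set.
Any two such embeddings of $E$ are joined by a rotation in $E'\oplus E'$, so they induce the same map $K_i(Q(E))\to K_i(Q(E'))$.
We may therefore define
\[
L_A^i(D)=\varinjlim_E K_i(Q(E))\quad(i=0,1),\qquad L_A=L_A^0.
\]
\end{defi}

A proper correspondence $Y$ from $D$ to $D'$ induces $Q(E)\to Q(E\otimes_DY)$ by $T\mapsto T\otimes1$, and hence a map $L_A^i(D)\to L_A^i(D')$.
These maps depend only on the isomorphism class of $Y$ and respect tensor products.
Taking $Y=\overline{f(D)D'}$ for an equivariant $*$-homomorphism $f$ makes $L_A^i$ a functor, and we write $f_*E=E\otimes_DY$.
If $f$ is the inclusion of a full corner, then $Y$ is an imprimitivity bimodule, so $L_A^i(f)$ is invertible.

If $E$ is proper, then an invariant approximate unit of $A$ represents a unit of $Q(E)$.
We denote this unit by $1_E$ and its class by $\langle E\rangle\in L_A(D)$.
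Clearly $f_*\langle E\rangle=\langle f_*E\rangle$.
Every reparametrization $r$ induces a natural transformation $r^*:L_A\to L_A$, which fixes these classes.

\begin{lemma} \label{lem:split}
The functor $L_A$ is split exact.
\end{lemma}
\begin{proof}
Let $q:D\to D/I$ be a quotient map with an equivariant splitting $\sigma$, and let $E$ be a correspondence from $A$ to $D$.
There is an exact sequence
\[
0\to\IK(EI)\to\IK(E)\xrightarrow{q}\IK(q_*E)\to0.
\]
We claim that
\begin{equation} \label{eq:exact}
0\to Q(EI)\to Q(E)\to Q(q_*E)\to0
\end{equation}
is exact as well.
Injectivity on the left is clear.

Let $T$ be a path in $\IK(E)$.
Let $e$ be an invariant approximate unit of $\IK(EI)$ that asymptotically commutes with $A$.
We have $\|(1-e_s)y\|\to\|q(y)\|$ uniformly for $y$ in compact subsets of $\IK(E)$.
After speeding up $e$, we thus have $\|(1-e_t)y_t\|-\|q(y_t)\|\to0$ whenever $y_t$ is one of
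\[
[a,T_t],\qquad g(T_t)-T_t,\qquad T_ta\qquad(a\in A,\ g\in G),
\]
locally uniformly in $g$.
So if $q(T)\in P(q_*E)$, then $(1-e)T$ lies in $P(E)$ and lifts $q(T)$.
Since paths lift along $q$, this gives surjectivity in \eqref{eq:exact}.
If $T\in P(E)$ and $q(T)\in N(q_*E)$, then $(1-e)T\in N(E)$ and $eT\in P(EI)$.
This gives exactness in the middle.

Every correspondence $E'$ from $A$ to $I$ is also one from $A$ to $D$, and $E'I=E'$.
Every correspondence $E''$ from $A$ to $D/I$ is isomorphic to $q_*\sigma_*E''$.
Hence the limit over $E$ of the $K$-theory sequences of \eqref{eq:exact} is an exact sequence
\[
L_A^1(D)\to L_A^1(D/I)\to L_A(I)\to L_A(D)\to L_A(D/I).
\]
The first and last maps are surjective because $q\circ\sigma=\id$.
\end{proof}

\begin{theorem} \label{thm:Theta}
There are injective homomorphisms $\Theta:KK^G(A,D)\to L_A(D)$ such that $\Theta[E]=\langle E\rangle$ for every proper correspondence $E$, and $r^*\circ\Theta=\Theta$ for every reparametrization $r$.
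\end{theorem}
\begin{proof}
By Lemma \ref{lem:split} and Theorem \ref{thm:universal}, there is a unique natural transformation $\Theta$ with $\Theta(1_A)=\langle A\rangle$.
Uniqueness gives $r^*\circ\Theta=\Theta$.

Let $E$ be proper and put $C=\IK(E\oplus D)$.
Consider the full corner inclusion $j:D\to C$ and the left action $\phi:A\to\IK(E)\subseteq C$.
Both $j_*E$ and $\phi_*A$ are isomorphic to $\IK(E\oplus D,E)$.
Therefore
\[
j_*\Theta[E]=\Theta(\phi_*1_A)=\phi_*\langle A\rangle=j_*\langle E\rangle.
\]
As $j_*$ is invertible, we get $\Theta[E]=\langle E\rangle$.

For injectivity, put $S=C_0(0,\infty)$ and let $E$ be any correspondence.
Lift a projection $p\in M_n(Q(E)^\dagger)$ to a self-adjoint path $T$ in $M_n(\IK(E)^\dagger)$, with constant scalar part, such that $T_0$ is the scalar part of $p$.
The functions $[a,T]$, $(T^2-T)a$ and $g(T)-T$ have compact values and vanish at $0$ and $\infty$.
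They are thus compact operators on $S\otimes E^n$.
Invariance also makes $g\mapsto g(T)$ norm-continuous.
So $(S\otimes E^n,2T-1)$ is an odd equivariant Kasparov module.

Another lift differs from $T$ by an operator whose product with each $a\in A$ is compact.
Homotopies of projections lift to operator homotopies, direct sums are preserved, and scalar projections give degenerate modules.
Enlarging $E$ adds a degenerate module.
We therefore obtain a natural homomorphism
\[
\Lambda:L_A(D)\to KK_1^G(A,S\otimes D).
\]
The unit of $Q(A)$ lifts to $\chi(t)e_t$, where $\chi(t)=\min(t,1)$ and $e$ is an invariant approximate unit of $A$.
Since $(\chi e-\chi)a\in S\otimes A$ for all $a\in A$, we get $\Lambda\langle A\rangle=b\otimes1_A$, where $b=[S,2\chi-1]\in KK_1(\IC,S)$ is the Bott class.
By uniqueness in Theorem \ref{thm:universal}, $\Lambda\circ\Theta$ is the exterior product with $b$.
This is an isomorphism by Bott periodicity, so $\Theta$ is injective.
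\end{proof}

\section{Comparison for isometrically shift-absorbing actions}

In this section $A\neq0$ is a nuclear $G$-algebra with an amenable action, and $B$ is a Kirchberg algebra with an isometrically shift-absorbing action.
Correspondences go from $A$ to $B$.
We begin by putting the assumption on $\beta$ into a continuous form.

\begin{lemma} \label{lem:W}
For every Hilbert $B$-module $E$ there is a path $W$ in $\IB(\CH\otimes E,E)$ such that
\[
\langle W_t\xi\mid W_t\eta\rangle\to\langle\xi\mid\eta\rangle,\qquad (xW_t-W_tx)\xi\to0,\qquad (g(W_t)-W_t)\xi\to0
\]
for all $\xi,\eta\in\CH\otimes E$ and $x\in\IB(E)$, locally uniformly in $g\in G$.
\end{lemma}
\begin{proof}
Call a unitary representation $H$ of $G$ \emph{available} if there is an equivariant linear map $\Fs:H\to F_{\infty,\beta}(B)$ with $\Fs(f)^*\Fs(f')=\langle f\mid f'\rangle1$.
Multiplying two such maps shows that available representations are closed under tensor products.
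We claim that $\CH$ is available.
If $G$ is infinite, then $\CH\cong L^2(G)\otimes L^2(G)$.
If $G$ is finite, then $F_{\infty,\beta}(B)$ contains fixed isometries $v_1,v_2$ with orthogonal ranges.
For $G\neq\{1\}$ these come from two orthonormal fixed vectors in $L^2(G)\otimes L^2(G)$.
For $G=\{1\}$ they come from Kirchberg's isomorphism $B\cong B\otimes\CO_\infty^{\otimes\infty}$; see \cite[Theorem 7.2.6]{Rordam}.
The isometries $v_2^nv_1$ show that $\ell^2$ is available, and hence so is $\CH$.

The range of $\Fs:\CH\to F_{\infty,\beta}(B)$ generates a copy of the nuclear algebra $\CO_\infty$.
By the Choi--Effros theorem, its inclusion lifts to a sequence of completely positive contractions $\sigma_n:\CO_\infty\to B$.
Put $s_n(f)=\sigma_n(\Fs(p_nf))$, where the $p_n$ are finite rank projections on $\CH$ increasing to $1$.
Then $f\otimes b\mapsto s_n(f)b$ is a contraction in $\IK(\CH\otimes B,B)$.
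For $f,f'\in\CH$ and $b\in B$ we have
\begin{equation} \label{eq:s}
\begin{gathered}
{}[s_n(f),b]\to0\ \text{ in norm},\\
s_n(f)^*s_n(f')\to\langle f\mid f'\rangle\ \text{ and }\ \beta_g(s_n(f))-s_n(gf)\to0\ \text{ strictly}.
\end{gathered}
\end{equation}
The last convergence is locally uniform in $g$ by equicontinuity.

Next we make consecutive terms asymptotically orthogonal.
Pass to a subsequence such that $[s_{n+1}(f),s_n(f')^*]\to0$ for all $f,f'$.
Choose equivariant isometries $\iota_1,\iota_2$ on $\CH$ with orthogonal ranges.
On $\CH\otimes\CH\cong\CH$ define
\[
s_n'(f\otimes f')=s_n(\iota_1f)\,s_{n+1}(\iota_2f').
\]
These maps again give contractions $\CH\otimes B\to B$ and satisfy \eqref{eq:s}.
Moreover, $s_n'(f_1\otimes f_2)^*s_{n+1}'(f_3\otimes f_4)$ equals
\[
s_{n+1}(\iota_2f_2)^*\,s_n(\iota_1f_1)^*\,s_{n+1}(\iota_1f_3)\,s_{n+2}(\iota_2f_4).
\]
This tends to $0$ strictly, because the middle factors asymptotically commute and $\iota_2f_2\perp\iota_1f_3$.
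Consequently the maps
\[
\tilde s_t=(n+1-t)^{1/2}s_n'+(t-n)^{1/2}s_{n+1}',\qquad t\in[n,n+1],
\]
give a path in $\IK(\CH\otimes B,B)$ and satisfy \eqref{eq:s} as $t\to\infty$.

Kasparov's stabilization theorem provides an adjointable isometry $J:E\to\ell^2\otimes B$, which need not be equivariant.
Define $W_t(f\otimes\xi)=J^*\tilde s_t(f)J\xi$.
Since $\tilde s_t(f)$ is asymptotically central, we have $W_t(f\otimes\xi)-\xi\tilde s_t(f)\to0$, uniformly for $f$ and $\xi$ in compact sets.
The three assertions now follow from \eqref{eq:s} for elementary tensors, and then in general because $W$ is bounded.
\end{proof}

\begin{rem} \label{rem:W}
Let $\xi$ be a path in $\IK(E',\CH\otimes E)$, and let countably many paths $x$ in $\IB(E)$ be given.
Since each $\xi_t$ is compact, we can speed up $W$ so that the three expressions
\[
\xi_t^*(W_t^*W_t-1)\xi_t,\qquad (x_tW_t-W_tx_t)\xi_t,\qquad (g(W_t)-W_t)g(\xi_t)
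\]
tend to $0$ in norm, locally uniformly in $g$.
In particular $(W\xi)^*(W\xi)=\xi^*\xi$ in $\IK(E')_\Fc$, and $W\xi$ is invariant if $\xi$ is.
\end{rem}

\begin{defi}
A positive contraction $h$ in $P(E)$ or $Q(E)$ is \emph{large} if $\|h_ta\|\to\|a\|$ for all $a\in A$.
This does not depend on the representing path.
\end{defi}

For example, the unit of $Q(E_{\phi,\Iu})$ is large for every cocycle embedding $(\phi,\Iu)$.
Largeness is preserved under reparametrization and under enlarging $E$.
The next lemma is the part of the comparison argument that ignores the group.
It is a variant of Kirchberg's excision argument for nuclear maps into purely infinite algebras.

\begin{lemma} \label{lem:plain}
Let $h,k\in P(E)$ be positive contractions with $h$ large.
For every compact $\CF\subset A$ and $\eps>0$ there is $d\in\IK(E,\ell^2\otimes E)_\Fc$ with
\[
\|d\|\leq2,\qquad hd=d,\qquad \|[a,d]\|\leq\eps,\qquad \|(d^*d-k)a\|\leq\eps\qquad(a\in\CF).
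\]
\end{lemma}
\begin{proof}
Represent $h$ and $k$ by paths of positive contractions.

\emph{Step 1. For every positive $e\in A$ of norm one, there is $b\in\IK(E,\ell^2\otimes E)_\Fc$ with $b^*b=k$ and $hb=b=eb$.}

Put $z_t=e^{1/2}h_te^{1/2}$.
Since $h$ is large, $\eps_t=1-\|z_t\|+1/t$ tends to $0$.
For large $t$, consider the non-zero element $y=(z_t-\|z_t\|+1/t)_+$ of $\IK(E)$.
This algebra is a corner of $B\otimes\CK$, so it is simple and purely infinite.
Hence there is $c\in y\IK(E)$ such that
\[
\|c^*c-k_t\|<\eps_t,\qquad \|(1-z_t)c\|<2\eps_t.
\]
Here the second inequality follows from $y(1-z_t)^2y\leq\eps_t^2y^2$.
With $c$ fixed, both inequalities persist near $t$.
So we find a locally finite partition of unity $(f_j^2)_j$ on a half-line, and elements $c_j$ satisfying the inequalities on the support of $f_j$.
The column $b_t=(f_j(t)c_j)_j$ satisfies them for all large $t$.
Thus $b^*b=k$ and $zb=b$.
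Since $z=he$ lies below both $h$ and $e$, it follows that $hb=b=eb$.

\emph{Step 2. There is a net $d_i\in\IK(E,\ell^2\otimes E)_\Fc$ with $hd_i=d_i$ and $d_i^*ad_i\to ka$ for all $a\in A$.}

Let $\CS$ be the set of maps $\rho:A\to A$ for which there is a net with $hd_i=d_i$ and $d_i^*ad_i\to k\rho(a)$ for all $a$.
This set is closed under pointwise limits.
It is closed under sums because $\ell^2\oplus\ell^2\cong\ell^2$.
We claim that it contains
\begin{equation} \label{eq:elementary}
\rho(a)=\sum_{i,j=1}^n\omega(x_i^*ax_j)\,y_i^*y_j
\end{equation}
for every pure state $\omega$ of $A$ and all $x_i,y_i\in A$.
By excision \cite[Proposition 2.2]{AAP}, there is a positive $e\in A$ of norm one that makes $\|ece-\omega(c)e^2\|$ as small as we wish for finitely many given $c\in A$.
For $b$ as in Step 1, we have $\|b^*cb-\omega(c)k\|\leq\|ece-\omega(c)e^2\|$.
So $d=\sum_jx_jby_j$ satisfies $hd=d$, and $d^*ad$ is as close as we wish to $k\rho(a)$ on a given finite set.
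This proves the claim.

By nuclearity, $\id_A$ is a pointwise limit of maps $\eta\circ\sigma$, where $\sigma:A\to M_n$ and $\eta:M_n\to A$ are completely positive.
The matrix $(\eta(e_{ij}))_{ij}$ is positive, so $\eta(e_{ij})=\sum_ly_{li}^*y_{lj}$ for some $y_{li}\in A$.
The positive functional $(a_{ij})\mapsto\sum_{i,j}\sigma(a_{ij})_{ij}$ on $M_n(A)$ is a weak$^*$-limit of positive combinations of pure states.
By Kadison transitivity, each pure state of $M_n(A)$ has the form $(a_{ij})\mapsto\sum_{i,j}\omega(x_i^*a_{ij}x_j)$ with $\omega$ pure.
Hence $\eta\circ\sigma$ is a pointwise limit of sums of maps \eqref{eq:elementary}, and $\id_A\in\CS$.

\emph{Step 3.}
Let $\CF_0\subseteq\CF$ be finite and $\eps/10$-dense.
Choose a positive contraction $e\in A$ with $\|ea-a\|,\|ae-a\|\leq\eps/10$ for $a\in\CF_0$.
Since $k$ commutes with $A$, expanding the products and using Step 2 gives
\[
(ed_i)^*(ed_i)\to ke^2,\qquad [a,ed_i]^*[a,ed_i]\to k\,[a,e]^*[a,e].
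\]
So for large $i$, the element $d=ed_i$ has norm at most $2$ and satisfies the two required estimates on $\CF_0$ with $\eps/2$ in place of $\eps$.
It then satisfies them on $\CF$, and $hd=ehd_i=d$.
\end{proof}

\begin{lemma}[Comparison] \label{lem:key}
Let $h,k\in Q(E)$ be positive contractions with $h$ large.
Then there is $v\in Q(E)$ with $v^*v=k$ and $hv=v$.
\end{lemma}
\begin{proof}
Lift $h$ and $k$ to paths of positive contractions.
It suffices to find a path $\xi$ in $\IK(E,\CH\otimes E)$ such that
\begin{equation} \label{eq:errors}
g(\xi_t)-\xi_t,\qquad [a,\xi_t],\qquad (1-h_t)\xi_t,\qquad (\xi_t^*\xi_t-k_t)a
\end{equation}
tend to $0$ for all $a\in A$, locally uniformly in $g$.
Indeed, Remark \ref{rem:W}, applied to $h$ and to a dense sequence in $A$, then shows that $v=W\xi$ is as required.

We first make these errors small.
Fix a finite set $\CF$ of contractions in $A$, a compact set $K\subseteq G$ and $\eps>0$.
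Choose $\zeta$ as in \eqref{eq:amenable}, and let $R$ be its support.
Put $M=\int\|\zeta(s)\|\,ds$ and $\delta=\eps/(1+M)$.
Apply Lemma \ref{lem:plain} with tolerance $\delta$ to the compact set
\[
\{\alpha_s^{-1}(a)\mid s\in R,\ a\in\CF\cup\zeta(R)\},
\]
and represent the result by a path with $\|d_t\|\leq2$.
Define
\begin{equation} \label{eq:average}
\xi_t(s)=s(d_t)\,\zeta(s),\qquad s\in G.
\end{equation}
This function lies in $C_c(G,\IK(E,\ell^2\otimes E))$.
We regard it as a compact operator from $E$ to $L^2(G,\ell^2\otimes E)=\CH\otimes E$.
An operator of the form $s\mapsto m(s)\zeta(s)$ has norm at most $\max_{s\in R}\|m(s)\|\,\|\zeta\|_2$, and likewise for other functions in place of $\zeta$.
In particular $\xi$ is a path bounded by $2$.
We estimate the four errors in turn.

We have $g(\xi_t)(s)=g(\xi_t(g^{-1}s))=s(d_t)\,\bar\alpha_g(\zeta)(s)$.
So the first error is at most $2\eps$ for $g\in K$.
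Next,
\[
[a,\xi_t](s)=s\big([\alpha_s^{-1}(a),d_t]\big)\zeta(s)+s(d_t)[a,\zeta(s)],
\]
so the second has limit superior at most $\delta+2\eps$ for $a\in\CF$.
The third tends to $0$, because $hd=d$ and $s(h_t)-h_t\to0$ uniformly on $R$.
For the fourth, note that
\[
\xi_t^*\xi_t=\int\zeta(s)^*\,s(d_t^*d_t)\,\zeta(s)\,ds.
\]
By the choice of $d$, replacing $d_t^*d_t$ by $k_t$ changes this integral by at most $\delta M$ in the limit.
Moreover $s(k_t)-k_t$ and $[k_t,\zeta(s)]$ tend to $0$ uniformly on $R$.
Thus $\limsup_t\|\xi_t^*\xi_t-k_t\langle\zeta\mid\zeta\rangle\|\leq\delta M$, and the fourth error has limit superior at most $\delta M+\eps$ for $a\in\CF$.
All four errors are therefore eventually below $4\eps$ on $\CF$ and $K$.

Now take increasing finite sets $\CF_n$ with dense union in the unit ball of $A$, and increasing compact sets $K_n$ whose interiors cover $G$.
We obtain paths $\xi^{(n)}$ bounded by $2$, and times $t_1<t_2<\dots\to\infty$, such that the errors of $\xi^{(n)}$ on $\CF_n$ and $K_n$ are at most $1/n$ for $t\geq t_n$.
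Choose a partition of unity $(f_n^2)_n$ on $[0,\infty)$ with $f_1$ supported in $[0,t_3]$ and $f_n$ supported in $[t_n,t_{n+2}]$ for $n\geq2$.
Put
\[
\xi_t=\big(f_n(t)\,\xi^{(n)}_t\big)_n:\ E\to\ell^2\otimes\CH\otimes E\cong\CH\otimes E.
\]
Each error \eqref{eq:errors} of this column is at most the largest corresponding error of the $\xi_t^{(n)}$ with $f_n(t)\neq0$.
So all errors tend to $0$.
\end{proof}

To get started, we need one large element.
Induce a faithful non-degenerate representation of $A$ on $\ell^2$ to the regular covariant representation on $\CH$.
Letting $A$ act on the first factor makes $E_0=\CH\otimes B$ a correspondence with a faithful left action.
Let $e_0\in Q(E_0)$ be the class of an approximate unit of $\IK(E_0)$ as in Lemma \ref{lem:Kasparov}, with $S=A$.
Then $e_0$ is large.

\begin{cor} \label{cor:projections}
Every element of $L_A(B)$ is the class of a large projection in some $Q(E)$.
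Two large projections with the same class in $L_A(B)$ are equivalent.
\end{cor}
\begin{proof}
A large projection $p\in Q(E)$ is full by Lemma \ref{lem:key}.
It is properly infinite by the same lemma, applied to $h=p\oplus0$ and $k=p\oplus p$ in $Q(E\oplus E)$.
Two large projections with the same class in $L_A(B)$ have the same class in some $K_0(Q(E))$.
So the second assertion follows from Theorem \ref{thm:Cuntz}.

Next we show that a large projection exists.
Speeding up $e_0$ gives a positive contraction $e_1\in Q(E_0)$ with $e_1e_0=e_0$.
In $Q(E_0\oplus E_0)$ put
\[
h=e_0\oplus0,\qquad h'=0\oplus e_0,\qquad k=e_1\oplus e_1.
\]
Choose $v$ with $v^*v=k$ and $hv=v$.
Then $(1-k)v=(1-k)hv=0$, so $w=v+(1-k)^{1/2}$ is an isometry in the unitization.
The projection $p_0=1-ww^*$ lies in $Q(E_0\oplus E_0)$.
From $h'h=0$ and $h'(1-k)=0$ we get $h'w=0$, and hence $h'p_0=h'$.
As $h'$ is large, so is $p_0$.

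Given $y\in L_A(B)$, choose $E\geq E_0\oplus E_0$ such that $y-[p_0]$ comes from $K_0(Q(E))$.
Since $Q(E)$ contains $p_0$, Theorem \ref{thm:Cuntz} gives a projection $p_1\in Q(E)$ with this class.
Then $p_0\oplus p_1$ is large and represents $y$.
\end{proof}

\begin{cor} \label{cor:realize}
Let $p\in Q(E)$ be a projection and $\Iu$ a $\beta$-cocycle.
There is an invariant $T\in\IK(E,B^\Iu)_\Fc$ such that $T^*T$ belongs to $P(E)$ and represents $p$.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:key} to $k=p\oplus0$ and $h=0\oplus e_0$ in $Q(E\oplus E_0)$.
The resulting element lies in the off-diagonal corner.
It therefore lifts to an invariant $V\in\IK(E,E_0)_\Fc$ such that $V^*V\in P(E)$ represents $p$.
Pointwise multiplication by $s\mapsto\Iu_s$ is an equivariant unitary from $\CH\otimes B$ onto $\CH\otimes B^\Iu$, by the cocycle identity.
So we may regard $V$ as a map into $\CH\otimes B^\Iu$, and take $T=WV$ as in Remark \ref{rem:W}.
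\end{proof}

\section{Existence and uniqueness theorems}

We keep the assumptions of the previous section.
Until the end of Subsection \ref{sec:uniqueness}, we also assume that $\beta$ is strongly stable.

\begin{defi}
A \emph{realization} of a projection $p\in Q(E)$ is an element $T\in\IK(E,B)_\Fc$ as in Corollary \ref{cor:realize} for the trivial cocycle.
It defines a map
\[
\Phi_T:A\to B_\Fc,\qquad \Phi_T(a)=TaT^*.
\]
\end{defi}

Since $T^*T$ is a projection modulo $N(E)$, we have $T(1-T^*T)a=0$ for all $a\in A$.
It follows that $\Phi_T(a)T=Ta$ and that $\Phi_T$ is an equivariant $*$-homomorphism.
The next lemma translates between projections and morphisms.
Part (ii) is the familiar passage from Murray--von Neumann to unitary equivalence; compare \cite[Proposition 3.10]{Gabe20}.

\begin{lemma} \label{lem:dictionary}
Let $T$ and $T'$ be realizations of projections $p\in Q(E)$ and $p'\in Q(E')$.
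\begin{enumerate}
\item If $\Phi_T=\Phi_{T'}$, then $p\sim p'$.
\item If $p\sim p'$, then $\Phi_{T'}=\ad(y)\circ\Phi_T$ for an invariant path $y$ in $\CU(1+B)$.
\item Let $(\phi,\Iu):A\to B$ be a very strong cocycle morphism with witness $w$.
Then $\ad(w^*)\circ\phi$ arises from a realization of the unit of $Q(E_{\phi,\Iu})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Phi=\Phi_T$ and $\Phi'=\Phi_{T'}$.

(i): The element $V=T'^*T$ is invariant, and $Va=T'^*\Phi(a)T=aV$.
Moreover $V^*Va=T^*\Phi'(a)T=T^*Ta$, and symmetrically $VV^*a=T'^*T'a$.
So $V$ implements $p\sim p'$.

(ii): Lift a partial isometry from $p$ to $p'$ to an invariant $V\in\IK(E,E')_\Fc$ that commutes with $A$.
Then $c=T'VT^*\in B_\Fc$ is invariant, and
\[
c\Phi(a)=T'VaT^*=\Phi'(a)c,\qquad c^*c\,\Phi(a)=\Phi(a),\qquad cc^*\Phi'(a)=\Phi'(a).
\]
By strong stability there are fixed isometries $r_n\in\CM(B)$ with $\sum_{n\geq0}r_nr_n^*=1$ strictly.
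The isometries $S_t=(n+1-t)^{1/2}r_n+(t-n)^{1/2}r_{n+1}$, $t\in[n,n+1]$, satisfy $S_t^*b\to0$ for all $b\in B$.
After speeding up, $S^*c=0=S^*c^*$.
Hence the invariant elements $z_1=Sc$ and $z_2=cc^*S^*$ of $B_\Fc$ have square zero.

If $z^2=0$ and $z^*zb=b$, then $z-z^*$ sends $b$ to $zb$ and $zb$ to $-b$.
In that case the unitary $U(z)=\exp(\frac\pi2(z-z^*))$ satisfies $U(z)b=zb$.
Applying this twice shows that $y=U(z_2)U(z_1)$ satisfies
\[
y\Phi(a)=U(z_2)Sc\Phi(a)=c\Phi(a).
\]
Therefore $y\Phi(aa')y^*=c\Phi(aa')c^*=\Phi'(aa')$ for all $a,a'\in A$.
Lifting $z_1$ and $z_2$ to paths lifts $y$ to an invariant path in $\CU(1+B)$.

(iii): Let $e$ be an invariant approximate unit of $A$.
Let $T_t:E_{\phi,\Iu}\to B$ be left multiplication by $w_t^*\phi(e_t)$.
Then $g(T_t)$ is left multiplication by $\beta_g(w_t)^*\Iu_g^*\phi(\alpha_g(e_t))$, so $T$ is invariant.
The element $T^*T=\phi(e^2)$ represents the unit, and $TaT^*=w^*\phi(a)w$.
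\end{proof}

\subsection{Existence}

\begin{lemma}[cf.\ {\cite[Proposition 1.3.7]{Phillips}} and {\cite[Section 4]{Szabo21}}] \label{lem:straighten}
Let $\Phi:A\to B_\Fc$ be an equivariant $*$-homomorphism.
Suppose that for every reparametrization $r$ there is an invariant path $y$ in $\CU(1+B)$ with $r^*\circ\Phi=\ad(y)\circ\Phi$.
Then $\Phi=\ad(w^*)\circ\phi$ for a very strong cocycle morphism $(\phi,\Iu):A\to B$ with witness $w$.
\end{lemma}
\begin{proof}
Represent each $\Phi(a)$ by a path $\Phi_t(a)$.
Let $\CF\subset A$ be finite, $K\subseteq G$ compact and $\eps>0$.
We claim that there is $N$ such that every interval $[s,s']\subset[N,\infty)$ admits a continuous map $y:[s,s']\to\CU(1+B)$ with $y_s=1$ and
\[
\|y_t\Phi_t(a)y_t^*-\Phi_s(a)\|\leq\eps,\qquad\|\beta_g(y_t)-y_t\|\leq\eps
\]
for all $a\in\CF$, $g\in K$ and $t\in[s,s']$.
Otherwise there are disjoint intervals $[s_n,s_n']$ tending to infinity on which this fails.
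Choose a reparametrization $r$ that equals $s_n$ on $[s_n,s_n']$ for every $n$, and take $y$ from the hypothesis.
For large $n$, the map $t\mapsto y_{s_n}^*y_t$ has the required properties on $[s_n,s_n']$, which is a contradiction.

Take increasing finite sets $\CF_n$ with dense union in $A$, and increasing compact sets $K_n$ whose interiors cover $G$.
Choose $N_1<N_2<\dots\to\infty$ such that $N_n$ satisfies the claim for $(\CF_n,K_n,2^{-n})$.
Let $y^{(n)}$ be the resulting map on $[N_n,N_{n+1}]$.
Put $w_t=1$ for $t\leq N_1$, and $w_t=w_{N_n}y^{(n)}_t$ on $[N_n,N_{n+1}]$.
For $a\in\CF_n$ and $g\in K_n$, both $w_t\Phi_t(a)w_t^*$ and $w_t\beta_g(w_t)^*$ stay within $2^{-n}$ of their initial values on this interval.
Hence they converge as $t\to\infty$.

By density, $\phi=\ad(w)\circ\Phi$ takes values in $B\subset B_\Fc$.
The locally uniform limit $\Iu_g=\lim_tw_t\beta_g(w_t)^*$ is a cocycle.
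Equivariance of $\Phi$ gives $\ad(\Iu_g)\circ\beta_g\circ\phi=\phi\circ\alpha_g$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm:B}]
Let $x\in KK^G(A,B)$.
By Corollaries \ref{cor:projections} and \ref{cor:realize}, there is a large projection $p$ with $[p]=\Theta(x)$, and it has a realization $T$.
Let $r$ be a reparametrization.
By Theorem \ref{thm:Theta}, the large projection $r^*p$ has the same class as $p$, so $p\sim r^*p$.
It is realized by $r^*T$, and $\Phi_{r^*T}=r^*\circ\Phi_T$.
By Lemma \ref{lem:dictionary}(ii), the map $\Phi_T$ satisfies the hypothesis of Lemma \ref{lem:straighten}.

Hence $\Phi_T=\ad(w^*)\circ\phi$ for a very strong cocycle morphism $(\phi,\Iu)$ with witness $w$.
The map $\phi$ is injective, because $T^*\Phi_T(a)T=T^*Ta$ and $p$ is large.
By parts (iii) and (i) of Lemma \ref{lem:dictionary}, the unit of $Q(E_{\phi,\Iu})$ is equivalent to $p$.
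Therefore $\Theta(KK^G(\phi,\Iu))=[p]=\Theta(x)$.
Since $\Theta$ is injective, $KK^G(\phi,\Iu)=x$.
\end{proof}

\subsection{Uniqueness} \label{sec:uniqueness}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:B}]
Let $(\phi,\Iu)$ and $(\psi,\Iv)$ be very strong cocycle embeddings with the same $KK^G$-class, and with witnesses $w$ and $w'$.
The units of $Q(E_{\phi,\Iu})$ and $Q(E_{\psi,\Iv})$ are large, and they have the same class by Theorem \ref{thm:Theta}.
So they are equivalent by Corollary \ref{cor:projections}.
Parts (iii) and (ii) of Lemma \ref{lem:dictionary} give an invariant path $y$ in $\CU(1+B)$ with
\[
\ad(yw^*)\circ\phi=\ad(w'^*)\circ\psi.
\]
Put $z=w'yw^*$.
Then $z_t\phi(a)z_t^*\to\psi(a)$ for all $a\in A$.
Moreover, locally uniformly in $g$,
\[
z_t\Iu_g\beta_g(z_t)^*=w'_ty_t\,\big(w_t^*\Iu_g\beta_g(w_t)\big)\,\beta_g(y_t)^*\beta_g(w'_t)^*\to\Iv_g.\qedhere
\]
\end{proof}

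\subsection{Asymptotic coboundaries}

The last sentence of Theorem \ref{thm:A} needs a uniqueness statement for the domain $\IC$.
The trivial action on $\IC$ need not be amenable, so we use amenability of $\beta$ instead.

\begin{prop} \label{prop:coboundary}
Let $\beta$ be an amenable, isometrically shift-absorbing action on a unital Kirchberg algebra $B$.
A $\beta$-cocycle $\Iu$ is an asymptotic coboundary if and only if $[B^\Iu]=[B]$ in $KK^G(\IC,B)$.
\end{prop}
\begin{proof}
If $\Iu$ is an asymptotic coboundary, then $(\iota_B,1)\approx(\iota_B,\Iu)$, so the classes agree.

For the converse, write $Q_\IC(E)$ for the algebra $Q(E)$ formed with the domain $\IC$.
It consists of all invariant elements of $\IK(E)_\Fc$.
By Theorem \ref{thm:Theta}, there is a Hilbert module $E$ with a direct summand $B\oplus B^\Iu$ such that the projections onto $B$ and $B^\Iu$ have the same class in $K_0(Q_\IC(E))$.
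Let $q$ be either of these projections.
We claim that $q$ is full and properly infinite.

Let $E'$ be $E$ or $E\oplus E$.
The algebra $C=\IK(E')$ is equivariantly Morita equivalent to $B$, so it is nuclear and its action is amenable.
View $E'$ as a proper correspondence from $C$ to $B$, and apply Corollary \ref{cor:realize} to $1_{E'}$, with $C$ in place of $A$.
We get an invariant path $T$ in $\IK(E',qE)$ with $T_t^*T_tc\to c$ for all $c\in C$.
Given a positive $k\in Q_\IC(E')$, speed up $T$ so that $T^*Tk^{1/2}=k^{1/2}$.
Then $v=Tk^{1/2}\in Q_\IC(E')$ satisfies $v^*v=k$ and $qv=v$.
As in Corollary \ref{cor:projections}, this proves the claim.

By Theorem \ref{thm:Cuntz} the two projections are equivalent.
So there is an invariant unitary in $\IK(B,B^\Iu)_\Fc=B_\Fc$.
By polar decomposition it lifts to a path $w$ of unitaries in $B$.
Invariance means that $\Iu_g\beta_g(w_t)-w_t\to0$ locally uniformly, so $w$ is a witness for $\Iu$.
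\end{proof}

\section{The classification theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(ii): By Theorem \ref{thm:B}, there are very strong cocycle embeddings $(\phi,\Iu):A\to B$ and $(\psi,\Iv):B\to A$ with classes $x$ and $x^{-1}$.
By Remark \ref{rem:very-strong} their compositions are very strong cocycle embeddings, and these have the classes $1_A$ and $1_B$.
By uniqueness in Theorem \ref{thm:B}, both compositions are $\approx$-equivalent to the identity.
Theorem \ref{thm:intertwining} now gives a proper cocycle conjugacy that is $\approx$-equivalent to $(\phi,\Iu)$.
It has class $x$, and it is very strong by Remark \ref{rem:very-strong}.

For the other two parts, apply (ii) to $\alpha\otimes\id_\CK$ and $\beta\otimes\id_\CK$, transporting $x$ by the canonical Morita equivalences.
Transporting back, we obtain an equivariant $A$-$B$-imprimitivity bimodule $Y$ with $[Y]=x$.
Suppose that $Y\cong B$ as Hilbert $B$-modules, ignoring the actions.
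Then $Y\cong B^\Iu$ equivariantly for some cocycle $\Iu$, and the left action is an isomorphism $\phi:A\to\IK(Y)=B$.
So $(\phi,\Iu)$ is a cocycle conjugacy with $E_{\phi,\Iu}\cong Y$, and its class is $x$.
It remains to identify $Y$.

(i): For a stable algebra $D$ we have $D\cong\ell^2\otimes D$ as Hilbert $D$-modules.
Since $Y$ is full and countably generated, $\ell^2\otimes Y\cong\ell^2\otimes B$ by \cite[Proposition 7.4]{Lance}.
Hence, as Hilbert $B$-modules,
\[
Y\cong A\otimes_AY\cong(\ell^2\otimes A)\otimes_AY\cong\ell^2\otimes Y\cong\ell^2\otimes B\cong B.
\]

(iii): Here $\IK(Y)\cong A$ is unital, so $Y\cong qB^n$ for a non-zero projection $q\in M_n(B)$.
Its class is $[q]_0=[1_A]_0\otimes x=[1_B]_0$.
Non-zero projections in $M_n(B)$ are full and properly infinite, so $Y\cong B$ by Theorem \ref{thm:Cuntz}.
Thus $x$ is the class of a cocycle conjugacy.

Finally, every cocycle conjugacy $(\phi,\Iu)$ with class $x$ satisfies $KK^G(\iota_A)\otimes x=[B^\Iu]$, whereas $KK^G(\iota_B)=[B]$.
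By Proposition \ref{prop:coboundary}, these two classes agree if and only if $(\phi,\Iu)$ is very strong.
\end{proof}

\end{document}
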